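\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[$1$D symmetry from a gradient bound]{$1$D symmetry for the Allen--Cahn
equation\\ from a gradient bound on the level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farina and Valdinoci considered monotone solutions of $\Delta u=W'(u)$
in~$\R^n$, with the natural energy growth, whose limit interface is trapped
between two horizontal hyperplanes near the vertical axis. They showed that
such solutions are minimizers, and that they are $1$D if $n\le8$. The last
claim rests on Savin's flatness theorem and on the theory of minimal surfaces.

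We give a short proof that needs neither. Starting from Modica's gradient
estimate, a few integrations by parts bound the slope of the level sets.
The same bound, used in tilted directions, forces them to be flat.

The argument works in every dimension, and with a constraint on one side only.
\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}

Throughout, $n\ge2$, $x=(x',x_n)\in\R^{n-1}\times\R$ and $e_n:=(0,\dots,0,1)$.
For $a\in\R^n$ we write $\partial_a:=a\cdot\nabla$. Balls are denoted by
$B_r(y)$, with $B_r:=B_r(0)$, and cylinders by
$$ {\rm C}(d,h):=\{|x'|<d\}\times\{|x_n|<h\}.$$
The potential\footnote{In \cite{FV14} the potential is $(1-r^2)^2$. Replacing
$u(x)$ by $u(x/\sqrt2)$ and $\eps$ by $\eps/\sqrt2$ leads to our
normalization. This multiplies the energy by a constant and leaves the
rescaled solutions, hence the sets $L_\pm$ below, unchanged.}
is $W(r):=(1-r^2)^2/2$, and $u\in C^2(\R^n,[-1,1])$ satisfies
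\begin{equation}\label{PDE}
\Delta u=W'(u)=-2u(1-u^2)\quad\mbox{and}\quad\partial_n u>0
\qquad\mbox{in }\R^n.
\end{equation}
In particular, $u$ is smooth and $|u|<1$. It is called $1$D if it depends on
one variable only, up to a rotation. The energy density and the energy are
$$ E:=\frac{|\nabla u|^2}{2}+W(u),\qquad
\mathcal E(u,\Omega):=\int_\Omega E\,dx,$$
and $u$ is a local minimizer if
$\mathcal E(u,\Omega)\le\mathcal E(u+\varphi,\Omega)$ whenever $\Omega$ is
bounded and open and $\varphi\in C_0^\infty(\Omega)$.

Apart from the smoothness of $u$, the proofs use two results from the
literature.
\begin{itemize}
\item \emph{Modica's estimate} \cite{Mod85}: every bounded solution of
$\Delta u=W'(u)$ in $\R^n$ satisfies $|\nabla u|^2\le2W(u)$.
\item \emph{Harnack's inequality} \cite[Corollary~8.21]{GT}: if $v\ge0$ solves
$\Delta v+\beta\cdot\nabla v+cv=0$ in $B_2(y)$, with $|\beta(x)|\le4$ and
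$|c(x)|\le4$, then $\sup_{B_1(y)}v\le C(n)\inf_{B_1(y)}v$.
\end{itemize}
Since $\Delta\partial_au=(6u^2-2)\partial_au$, the latter shows that
\begin{equation}\label{SMP}
\mbox{if $\partial_au\ge0$ in $\R^n$, then $\partial_au>0$ in $\R^n$ or
$\partial_au\equiv0$.}
\end{equation}
We define $z$ and $\rho$ by
$$ u=\tanh z,\qquad \rho:=(1-u^2)^2=(\cosh z)^{-4}.$$
Then $\nabla u=\sqrt\rho\,\nabla z$, and Modica's estimate gives
\begin{equation}\label{MOD}
|\nabla z|\le1,\qquad |\nabla u|^2\le E,\qquad \rho/2\le E\le\rho\le1.
\end{equation}
Finally, $T:=E\,{\rm Id}-\nabla u\otimes\nabla u$ is the stress-energy tensor.
By \eqref{PDE} and \eqref{MOD},
\begin{equation}\label{TEN}
\dv T=\big(W'(u)-\Delta u\big)\nabla u=0\qquad\mbox{and}\qquad
0\le T\le E\,{\rm Id}.
\end{equation}

\section{Introduction}

Equation \eqref{PDE} models the transition between two phases, and at large
scales the level sets of its solutions resemble minimal graphs. By analogy with
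the Bernstein problem, De Giorgi \cite{DG} asked the following:

\begin{question}\label{GQ}
Is every solution of \eqref{PDE} $1$D when $n\le8$?
\end{question}

The answer is positive for $n=2$ by \cite{GG} and for $n=3$ by \cite{AC}.
Savin \cite{Sav09} proved that it is positive for $n\le8$ if
\begin{equation}\label{LI}
\lim_{x_n\to\pm\infty}u(x',x_n)=\pm1\qquad\mbox{for all }x'\in\R^{n-1},
\end{equation}
while for $n\ge9$ there are counterexamples that satisfy \eqref{LI},
see~\cite{dPKW}. Among recent preprints, \cite{CFF,LLWa} treat $n=4$,
\cite{LLWb} classifies stable solutions with the natural energy growth up to
dimension~$7$, and \cite{Ope} announces a positive answer to
Question~\ref{GQ} in dimension~$8$.
\medskip

Farina and Valdinoci \cite{FV14} proposed to read the symmetry of $u$ from its
limit interface. They assume that, for some $C>0$,
\begin{equation}\label{EB}
\mathcal E(u,B_R)\le CR^{n-1}\qquad\mbox{for all }R>1.
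\end{equation}
To state their result, fix $d_o$, $h_o>0$ and a sequence $\eps_k\to0^+$. Put
$R_k:=1/\eps_k$ and
$$ L_\pm:=\Big\{p\in{\rm C}(d_o,h_o)\ :\
\lim_{k\to\infty}u(R_kp)=\pm1\Big\}.$$
In \cite{FV14} the sequence is chosen so that $L_+\cup L_-$ has full measure in
the cylinder. Here any sequence will do. Their main result reads as follows:

\begin{theorem}[{\cite[Theorem~1.2]{FV14}}]\label{MAIN}
Assume \eqref{PDE} and \eqref{EB}. Let $0<d\le d_o$ and
$0<K<\overline K\le h_o$. Suppose that both $L_-$ and $L_+$ meet
${\rm C}(d,\overline K)$, and that
$$ (\partial L_-\cup\partial L_+)\cap{\rm C}(d,\overline K)
\subseteq\{|x_n|<K\}.$$
Then:
\begin{itemize}
\item[(i)] $u$ satisfies \eqref{LI},
\item[(ii)] $u$ is a local minimizer,
\item[(iii)] $u$ is $1$D if $2\le n\le8$.
\end{itemize}
\end{theorem}

In \cite{FV14}, claim (i) is proved directly, and (ii) and (iii) are then
quoted from \cite[Theorem~1.3]{FV11}, which builds on \cite{Sav09}. Behind this
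step lie the minimality of monotone solutions \cite{AAC}, the convergence of
minimizers to area-minimizing boundaries \cite{Mod87,CC95}, Simons' theorem on
minimal cones \cite{Sim}, and Savin's improvement of flatness. The last of these
was simplified in \cite{Sav17} and reproved through tilt-excess decay in
\cite{Wan}, but it remains a substantial piece of regularity theory.

Our aim is to prove Theorem~\ref{MAIN} without any of these tools, and without
any known case of Question~\ref{GQ}. We reverse the order of the claims: the
symmetry comes first, and minimality is then checked on an explicit formula.
Half of the assumptions suffice for this, and the dimension plays no role:

\begin{theorem}\label{ONE}
Assume \eqref{PDE} and \eqref{EB}, with any $n\ge2$. Let $0<d\le d_o$ and
$0<K<\overline K\le h_o$. Suppose that $L_-$ meets ${\rm C}(d,\overline K)$,
and that
\begin{equation}\label{TRAP}
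\partial L_-\cap{\rm C}(d,\overline K)\subseteq\{x_n>-K\}.
\end{equation}
Then there are $c\in\R$ and a unit vector $\omega$, with $\omega_n>0$, such
that
\begin{equation}\label{TANH}
u(x)=\tanh(\omega\cdot x+c).
\end{equation}
\end{theorem}

For $n\le4$, this is contained in \cite[Theorem~1.3]{FV14}.

The only use of \eqref{TRAP} is to find a point of the vertical axis near which
no energy survives in the limit. We call $p\in\R^n$ \emph{energy-free} if, for
some $\delta>0$,
\begin{equation}\label{FREE}
\lim_{k\to\infty}R_k^{1-n}\,\mathcal E\big(u,B_{\delta R_k}(R_kp)\big)=0.
\end{equation}
Theorem~\ref{ONE} is then a consequence of the next statement:

\begin{theorem}\label{GEN}
Assume \eqref{PDE} and \eqref{EB}, with any $n\ge2$. If the line $\R e_n$
contains an energy-free point, then $u$ has the form \eqref{TANH}.
\end{theorem}

In the language of \cite{HT}, the assumption is that the support of the limit
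varifold does not contain the vertical axis. Thus Theorem~\ref{GEN} also
removes the restriction $n\le4$ from \cite[Theorem~1.9]{FV14}. It does not
give a new proof of Savin's theorem under \eqref{LI} alone, since \eqref{LI}
allows the limit interface to be vertical.

The closest results in arbitrary dimension that we know are the following.
Savin \cite[Theorem~1.4]{Sav17} obtains symmetry from \eqref{LI} and a
one-sided linear bound on $\{u=0\}$. Farina \cite{Far26} shows that monotone
minimizers which are not $1$D blow down to vertical cylinders. Lee \cite{Lee}
treats solutions whose zero set lies in a half-space. All three rely on the
flatness theorem of \cite{Sav09} or \cite{Wan}.
\medskip

The proof of Theorem~\ref{GEN} has two steps. The first is an analogue of the
gradient bound for minimal graphs of Bombieri, De Giorgi and Miranda
\cite{BDM} (for free boundaries and nonlocal minimal graphs, see
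\cite{DJ,CC19}). We follow the plan of Trudinger's proof \cite{Tru}, see also
\cite[Chapter~16]{GT}: the logarithm of the slope is a subsolution, so it is
controlled by its averages, and the averages are bounded. The difficulty for a
diffuse interface is that the linearized equation involves all the derivatives,
while $T$ essentially sees only the tangential ones. Lemma~\ref{MEAN} shows, by
one integration by parts, that the difference is integrable over the scales.

The second step applies this bound in tilted directions, and shows that every
directional derivative of $u$ has a sign. Tilting the direction of monotonicity
is an idea from the proofs of Gibbons' conjecture, see \cite{Far99,BHM}. Here
it also spares us the Liouville theorem by which Lipschitz level sets are
handled in~\cite{BBG}.
\medskip

Section~\ref{SET} reduces Theorems~\ref{ONE} and~\ref{MAIN} to
Theorem~\ref{GEN}, which is proved in Section~\ref{ENE}. There,
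Subsection~\ref{S1} contains the mean value inequality, Subsection~\ref{S2}
the gradient bound, and Subsection~\ref{S3} the tilting argument.

\section{Rigidity and symmetry from the trapped interface}\label{SET}

In this section we take Theorem~\ref{GEN} for granted. The connectedness
argument that opens the next proof is the one in \cite{FV14}, and the
integration from $x_n=-\infty$ is a variant of the energy estimate
in~\cite{AC}.

\begin{proof}[Proof of Theorem~\ref{ONE}]
The set $\Sigma:=\{|x'|<d\}\times(-\overline K,-K]$ is connected and, by
\eqref{TRAP}, it does not meet $\partial L_-$. It does meet $L_-$: if
$p\in L_-\cap{\rm C}(d,\overline K)$, then $(p',\min\{p_n,-K\})\in L_-$ by
monotonicity. Hence $\Sigma\subseteq L_-$, and dominated convergence gives
$$ \mu_k:=\int_{\{|x'|<dR_k\}}\big(1+u(x',-KR_k)\big)\,dx'=o(R_k^{n-1}).$$
Also, $z(0,x_n)\to-\infty$ as $x_n\to-\infty$. So, by \eqref{MOD},
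$E(x',x_n)\to0$ as $x_n\to-\infty$, locally uniformly in $x'$.

Write $R:=R_k$. Let $\phi=\phi(x')\in[0,1]$ be a cutoff supported in
$\{|x'|<dR\}$, equal to $1$ in $\{|x'|<dR/2\}$, with $|\nabla\phi|\le C/R$. By
\eqref{TEN}, $\dv(\phi\,Te_n)=-\partial_nu\,\nabla u\cdot\nabla\phi$. We
integrate this over $\{s<x_n<t\}$, with $t\le-KR$, and let $s\to-\infty$. Since
$\partial_nu>0$ and $|\nabla u|\le1$, we find
$$ \int_{\{x_n=t\}}\phi\,\big(E-(\partial_nu)^2\big)\,dx'
\le\frac CR\int_{\{|x'|<dR,\ x_n<-KR\}}\partial_nu\,dx=\frac{C\mu_k}R.$$
Integrating in $t\in(-3KR,-KR)$ and using $(\partial_nu)^2\le\partial_nu$, we
obtain
$$ \mathcal E\Big(u,\ \{|x'|<dR/2\}\times(-3KR,-KR)\Big)\le C\mu_k.$$
Thus $-2Ke_n$ is energy-free, and Theorem~\ref{GEN} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Theorem~\ref{ONE} gives \eqref{TANH}, and so (i) and (iii). For (ii) we use the
usual calibration. If $v=u+\varphi$ with $\varphi\in C^\infty_0(\Omega)$, then
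$$ \frac{|\nabla v|^2}2+W(v)=\frac12\big|\nabla v-(1-v^2)\,\omega\big|^2
+\partial_\omega\Big(v-\frac{v^3}3\Big).$$
The integral over $\Omega$ of the last term does not depend on $\varphi$, and
the square vanishes when $\varphi=0$.
\end{proof}

\section{Rigidity and symmetry from the limit energy}\label{ENE}

From now on we assume only \eqref{PDE} and \eqref{EB}. Constants $C$ may change
from line to line, but they never depend on the center $y$, the radii $r$ and
$R$, the index $k$, or the parameter $\kappa$ introduced below.

\subsection{A mean value inequality}\label{S1}

Given $y\in\R^n$, $r>0$ and a smooth function $f\ge0$, we set
$$ \psi:=\Big(1-\frac{|x-y|^2}{r^2}\Big)_+,\qquad X:=(x-y)\,\psi,\qquad
\Theta_f(y,r):=r^{1-n}\int fE\psi.$$
We begin with a weighted form of Modica's monotonicity formula \cite{Mod89},
derived from the tensor $T$ as in~\cite{Ali}.

\begin{lemma}
For all $y\in\R^n$ and $r>0$,
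\begin{equation}\label{MON}
\partial_r\Theta_f(y,r)\ge r^{-n}\int TX\cdot\nabla f
\end{equation}
and
\begin{equation}\label{VOL}
\int_{B_r(y)}\rho\le Cr^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
To prove \eqref{MON} we may take $y=0$. In $B_r$ we have
$\nabla\psi=-2x/r^2$, so \eqref{MOD} and \eqref{TEN} give
$$ \dv(Tx)=nE-|\nabla u|^2\ge(n-1)E,\qquad
Tx\cdot\nabla\psi\ge-\frac{2E|x|^2}{r^2}=-rE\,\partial_r\psi.$$
Therefore
$$ \int TX\cdot\nabla f=-\int f\dv(\psi\,Tx)
\le\int fE\big((1-n)\psi+r\,\partial_r\psi\big)=r^n\,\partial_r\Theta_f.$$
In particular, $\Theta_1(y,\cdot)$ is nondecreasing for every $y$. Hence, by
\eqref{EB},
$$ \Theta_1(y,2r)\le\limsup_{R\to\infty}R^{1-n}\,\mathcal E(u,B_{R+|y|})\le C.$$
Since $\rho\le2E$, this gives \eqref{VOL}.
\end{proof}

Next we write the equation in terms of the distance-like function $z$, a
standard device (see e.g.~\cite{Wan}). Let
$$ P:=1-|\nabla z|^2\in[0,1]\qquad\mbox{and}\qquad m:=2(1-u^2)P\in[0,2].$$
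Then \eqref{PDE} becomes $\Delta z=-2uP$. Differentiating this, and using
$\nabla\rho=-4u\rho\nabla z$, we see that every directional derivative $v$ of
$z$ solves
\begin{equation}\label{LIN}
\rho^{-1}\dv(\rho\nabla v)=\Delta v-4u\,\nabla z\cdot\nabla v=-mv.
\end{equation}
Until the end of Subsection~\ref{S2}, we fix a unit vector $a$ such that
$\partial_au>0$ in $\R^n$, and we put
$$ h:=\partial_az\in(0,1],\qquad Q:=m+|\nabla\log h|^2+|D^2z|^2.$$
The function $Q$ will control all the error terms. For instance,
\begin{equation}\label{PQ}
P^2=u^2P^2+(1-u^2)P^2\le\frac{(\Delta z)^2}4+\frac m2\le CQ.
\end{equation}
It satisfies an estimate in the spirit of the stability inequality
of~\cite{SZ}:

\begin{lemma}\label{CAC}
For all $y\in\R^n$ and $r>0$,
$$ \int_{B_r(y)}\rho\,Q\le Cr^{n-3}\qquad\mbox{and}\qquad
\int_{B_r(y)}\rho\sqrt Q\le Cr^{n-2}.$$
\end{lemma}

\begin{proof}
Let $G:=\frac12|\nabla z|^2-2\log h$. Then $|\nabla G|\le3\sqrt Q$ and,
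by~\eqref{LIN},
$$ \rho^{-1}\dv(\rho\nabla G)=|D^2z|^2-m|\nabla z|^2+2m+2|\nabla\log h|^2
\ge Q.$$
Multiplying by $\rho\zeta^2$, with $\zeta\in C_0^\infty(\R^n)$, and integrating
by parts, we get
$$ \int\rho\,Q\zeta^2\le6\int\rho\sqrt Q\,|\zeta|\,|\nabla\zeta|,
\qquad\mbox{hence}\qquad\int\rho\,Q\zeta^2\le36\int\rho\,|\nabla\zeta|^2.$$
A standard cutoff and \eqref{VOL} give the first claim. The second follows from
the first, \eqref{VOL} and the Cauchy--Schwarz inequality.
\end{proof}

We want to bound $\log(1/h)$. For $\kappa\in(0,1)$, we approximate it by the
bounded function
$$ w:=\log\frac{1+\kappa}{h+\kappa}.$$
Since $0\le w\le\log(1/h)$, we have $0\le hw\le1$. Moreover, \eqref{LIN} gives
$\rho^{-1}\dv(\rho\nabla w)=|\nabla w|^2+mh/(h+\kappa)$, and
$|\nabla w|\le|\nabla\log h|$. Thus
\begin{equation}\label{SUB}
|\nabla w|\le\sqrt Q\qquad\mbox{and}\qquad0\le\dv(\rho\nabla w)\le\rho\,Q.
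\end{equation}
The following mean value inequality is the main point of the proof.

\begin{lemma}\label{MEAN}
For all $y\in\R^n$ and $R\ge2$, we have $\Theta_w(y,2)\le\Theta_w(y,R)+C$.
\end{lemma}

\begin{proof}
Let $r\ge2$. Since $E=\rho\,(1-P/2)$, we have
\begin{equation}\label{SPLIT}
\int TX\cdot\nabla w=\int\rho\,X\cdot\nabla w
-\frac12\int\rho P\,X\cdot\nabla w-\int\rho\,\xi\,\nabla z\cdot\nabla w,
\end{equation}
where $\xi:=X\cdot\nabla z$. Both $X$ and $\xi$ are Lipschitz and vanish
outside $B_r(y)$, and
$$ |\xi|\le|X|\le r,\qquad|\nabla\xi|\le3+r\sqrt Q.$$
As $X=-\frac{r^2}4\nabla(\psi^2)$, the first integral on the right of
\eqref{SPLIT} equals $\frac{r^2}4\int\psi^2\dv(\rho\nabla w)$, which is
nonnegative. By \eqref{PQ}, \eqref{SUB} and Lemma~\ref{CAC}, the second has
absolute value at most $Cr\int_{B_r(y)}\rho\,Q\le Cr^{n-2}$.

For the third, we truncate $z$ by setting
$\tau:=\max\{-\log r,\min\{z,\log r\}\}$. Almost everywhere in $B_r(y)$ we have
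$\nabla z=\nabla\tau+\chi_S\nabla z$, where $S:=B_r(y)\cap\{|z|\ge\log r\}$.
On $S$ we have $\rho\le16r^{-4}$, and so
$$ \Big|\int_S\rho\,\xi\,\nabla z\cdot\nabla w\Big|
\le r\int_S\rho\,(1+Q)\le Cr^{n-2}.$$
In the remaining part we integrate by parts, and use \eqref{SUB} and
Lemma~\ref{CAC}:
\begin{align*}
\Big|\int\rho\,\xi\,\nabla\tau\cdot\nabla w\Big|
&=\Big|\int\tau\,\big(\xi\dv(\rho\nabla w)
+\rho\,\nabla\xi\cdot\nabla w\big)\Big|\\
&\le\log r\int_{B_r(y)}\rho\,\big(2rQ+3\sqrt Q\big)\le Cr^{n-2}\log r.
\end{align*}
Hence \eqref{MON} yields $\partial_r\Theta_w(y,r)\ge-Cr^{-2}\log r$, and the
right hand side is integrable on $(2,+\infty)$.
\end{proof}

\subsection{A gradient bound for the level sets}\label{S2}

An energy-free point on the line $\R a$ lets us bound the averages of $w$ on
large balls, and this leads to a pointwise estimate.

\begin{lemma}\label{GRAD}
If the line $\R a$ contains an energy-free point, then
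$\partial_az\ge\exp(-C/\rho)$ in~$\R^n$.
\end{lemma}

\begin{proof}
Let $p=ta$ and $\delta$ be as in \eqref{FREE}; the constants may now depend on
$t$ and $\delta$. Take $\eta\in C_0^\infty(B_\delta,[0,1])$ with $\eta=1$ in
$B_{\delta/2}$. For $R:=R_k$, define
$$ \zeta(x):=\int_0^{tR}\eta\Big(\frac{x-sa}R\Big)\,ds,\qquad\mbox{so that}
\qquad\partial_a\zeta(x)=\eta\Big(\frac xR\Big)-\eta\Big(\frac xR-p\Big).$$
This function is supported in $B_{CR}$, with $|\zeta|\le CR$ and
$|\nabla\zeta|\le C$. The vector field $Ta=Ea-\rho h\nabla z$ is divergence
free, and $|Ta|\le\rho$. Testing it with $w\zeta$, and using $hw\le1$,
\eqref{VOL} and Lemma~\ref{CAC}, we get
\begin{align*}
\int wE\,\partial_a\zeta
&=\int\rho\,hw\,\nabla z\cdot\nabla\zeta-\int\zeta\,Ta\cdot\nabla w\\
&\le C\int_{B_{CR}}\rho\,\big(1+R\sqrt Q\big)\le CR^{n-1}.
\end{align*}
Since $0\le w\le\log(2/\kappa)$, it follows that
$$ \int_{B_{\delta R_k/2}}wE\le CR_k^{n-1}
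+\log(2/\kappa)\,\mathcal E\big(u,B_{\delta R_k}(R_kp)\big).$$
Now fix $y$ and $\kappa$. For large $k$, the last term is at most $R_k^{n-1}$
by \eqref{FREE}, and $B_{\delta R_k/4}(y)\subseteq B_{\delta R_k/2}$. So
$\Theta_w(y,\delta R_k/4)\le C$, and Lemma~\ref{MEAN} gives
$\Theta_w(y,2)\le C$. This constant depends neither on $y$ nor on $\kappa$.
Letting $\kappa\to0$, we conclude that
$$ \int_{B_1(y)}\rho\,\log(1/h)\le C\qquad\mbox{for all }y\in\R^n.$$
In $B_1(y)$ we have $\rho\ge\rho(y)/C$, because $|\nabla\log\rho|\le4$. We also
have $h\le Ch(y)$ there, by Harnack's inequality for \eqref{LIN}. As
$\log(1/h)\ge0$ and $\rho\le1$, we obtain $\rho(y)\log(1/h(y))\le C$, which is
the claim.
\end{proof}

We will use this bound to enlarge the closed cone
$$ \mathcal M:=\{b\in\R^n\ :\ \partial_bu\ge0\mbox{ in }\R^n\}.$$

\begin{corollary}\label{OPEN}
If $\partial_au>0$ in $\R^n$ and the line $\R a$ contains an energy-free point,
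then $a$ is an interior point of~$\mathcal M$.
\end{corollary}

\begin{proof}
By Lemma~\ref{GRAD}, there is $c_0>0$ such that $\partial_az\ge c_0$ in
$\{u^2\le1/2\}$. If $|b-a|\le c_0$, then $\partial_bz\ge0$ in this set, because
$|\nabla z|\le1$. So the bounded function $v:=-\partial_bu$ satisfies
$$ \Delta v=(6u^2-2)\,v\ge v\qquad\mbox{in }\{v>0\}.$$
For $\lambda>0$, the function $v-\lambda\sqrt{1+|x|^2}$ attains its maximum. If
the maximum is positive, then $v\le\Delta v\le n\lambda$ at that point. In
either case $v-\lambda\sqrt{1+|x|^2}\le n\lambda$ in $\R^n$. Letting
$\lambda\to0$ gives $v\le0$, that is, $b\in\mathcal M$.
\end{proof}

Since $\mathcal M$ is a cone, Corollary~\ref{OPEN} holds as well for vectors
$a$ that are not of unit length.

\subsection{Proof of the symmetry result from the limit energy}\label{S3}

It remains to let the direction $a$ vary.

\begin{proof}[Proof of Theorem~\ref{GEN}]
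Lemma~\ref{GRAD}, with $a=e_n$, gives $\partial_nz\ge\exp(-C\cosh^4z)$. So $z$
cannot have a finite limit at either end of a vertical line. Hence \eqref{LI}
holds, and $\{u=0\}$ is an entire graph $\{x_n=\gamma(x')\}$. By the Implicit
Function Theorem, $|\nabla\gamma|\le1/\partial_nz\le C$. Passing to a
subsequence, $\gamma(R_kx')/R_k$ converges locally uniformly to a Lipschitz
function $\gamma_\infty(x')$, with $\gamma_\infty(0)=0$. Let $\Gamma$ be the
graph of $\gamma_\infty$. We claim that
\begin{equation}\label{OFF}
\mbox{every point $p\notin\Gamma$ is energy-free.}
\end{equation}
Indeed, for some $\delta>0$ and all large $k$, $u$ has no zeros in
$B_{2\delta R_k}(R_kp)$. If $\zeta$ is a cutoff supported in this ball, testing
\eqref{PDE} with $\zeta^2/u$ gives
$$ 2\int(1-u^2)\,\zeta^2
=\int\Big(2\zeta\,\nabla\zeta\cdot\frac{\nabla u}u
-\zeta^2\,\frac{|\nabla u|^2}{u^2}\Big)\le\int|\nabla\zeta|^2.$$
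As $E\le1-u^2$, the energy in $B_{\delta R_k}(R_kp)$ is $O(R_k^{n-2})$. This
proves~\eqref{OFF}.

Now let $A_+$ be the set of vectors $a$ that lie strictly above $\Gamma$, and
$A_-$ the set of vectors $a$ such that $-a$ lies strictly below $\Gamma$. Both
sets are open and connected, and both contain $e_n$. We claim that
\begin{equation}\label{CONE}
A_\pm\subseteq\mathcal M.
\end{equation}
The set $A_\pm\cap\mathcal M$ contains $e_n$ and is closed in $A_\pm$, so it is
enough to show that it is open. Let $a\in A_\pm\cap\mathcal M$. If
$\partial_au\equiv0$, then $u$ vanishes on the line $(0,\gamma(0))+\R a$, and so
$\gamma(\pm R_ka')=\gamma(0)\pm R_ka_n$. In the limit this gives
$\pm a\in\Gamma$, which is false. Hence $\partial_au>0$, by \eqref{SMP}. The
point $\pm a$ is energy-free by \eqref{OFF}, so Corollary~\ref{OPEN} shows that
$a$ is interior to $\mathcal M$. This proves~\eqref{CONE}.

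By \eqref{CONE}, the closed set $\mathcal M\cup(-\mathcal M)$ contains the
dense set $\R^n\setminus\Gamma$, so it is the whole of $\R^n$. In other words,
no directional derivative of $u$ changes sign. Let
$\omega:=\nabla u(0)/|\nabla u(0)|$, and note that $\omega_n>0$. If
$a\perp\omega$, then $\partial_au(0)=0$, and \eqref{SMP} gives
$\partial_au\equiv0$. Thus $u(x)=g(\omega\cdot x)$, where $g'>0$,
$g(\pm\infty)=\pm1$ and $g''=W'(g)$. The function $(g')^2-(1-g^2)^2$ is
constant, and its behavior at $+\infty$ shows that it is zero. So $g'=1-g^2$,
and \eqref{TANH} follows.
\end{proof}

\begin{thebibliography}{LLW+26b}

\bibitem[AAC01]{AAC}
G.~Alberti, L.~Ambrosio, and X.~Cabr\'e, \emph{On a long-standing conjecture of
E.~De Giorgi: symmetry in 3D for general nonlinearities and a local minimality
property}, Acta Appl. Math. \textbf{65} (2001), 9--33.

\bibitem[AC00]{AC}
L.~Ambrosio and X.~Cabr\'e, \emph{Entire solutions of semilinear elliptic
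equations in $\R^3$ and a conjecture of De Giorgi}, J. Amer. Math. Soc.
\textbf{13} (2000), 725--739.

\bibitem[Ali11]{Ali}
N.~D. Alikakos, \emph{Some basic facts on the system $\Delta u-W_u(u)=0$},
Proc. Amer. Math. Soc. \textbf{139} (2011), 153--162.

\bibitem[BBG00]{BBG}
M.~T. Barlow, R.~F. Bass, and C.~Gui, \emph{The Liouville property and a
conjecture of De Giorgi}, Comm. Pure Appl. Math. \textbf{53} (2000),
1007--1038.

\bibitem[BDM69]{BDM}
E.~Bombieri, E.~De Giorgi, and M.~Miranda, \emph{Una maggiorazione a priori
relativa alle ipersuperfici minimali non parametriche}, Arch. Rational Mech.
Anal. \textbf{32} (1969), 255--267.

\bibitem[BHM00]{BHM}
H.~Berestycki, F.~Hamel, and R.~Monneau, \emph{One-dimensional symmetry of
bounded entire solutions of some elliptic equations}, Duke Math. J.
\textbf{103} (2000), 375--396.

\bibitem[CC95]{CC95}
L.~A. Caffarelli and A.~C\'ordoba, \emph{Uniform convergence of a singular
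perturbation problem}, Comm. Pure Appl. Math. \textbf{48} (1995), 1--12.

\bibitem[CC19]{CC19}
X.~Cabr\'e and M.~Cozzi, \emph{A gradient estimate for nonlocal minimal
graphs}, Duke Math. J. \textbf{168} (2019), 775--848.

\bibitem[CFF+26]{CFF}
H.~Chan, X.~Fern\'andez-Real, A.~Figalli, E.~Florit-Simon, and J.~Serra,
\emph{Stable solutions of the Allen--Cahn equation in dimension three are
one-dimensional}, arXiv:2609.30194.

\bibitem[DG79]{DG}
E.~De Giorgi, \emph{Convergence problems for functionals and operators},
Proceedings of the International Meeting on Recent Methods in Nonlinear
Analysis (Rome, 1978), Pitagora, Bologna, 1979, pp.~131--188.

\bibitem[DJ11]{DJ}
D.~De Silva and D.~Jerison, \emph{A gradient bound for free boundary graphs},
Comm. Pure Appl. Math. \textbf{64} (2011), 538--555.

\bibitem[dPKW11]{dPKW}
M.~del Pino, M.~Kowalczyk, and J.~Wei, \emph{On De Giorgi's conjecture in
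dimension $N\ge9$}, Ann. of Math. (2) \textbf{174} (2011), 1485--1569.

\bibitem[Far99]{Far99}
A.~Farina, \emph{Symmetry for solutions of semilinear elliptic equations in
$\R^N$ and related conjectures}, Ricerche Mat. \textbf{48} (1999), suppl.,
129--154.

\bibitem[Far26]{Far26}
A.~Farina, \emph{On the classification of entire solutions to the Allen-Cahn
equation in any dimension}, manuscript of 2016, arXiv:2611.01024.

\bibitem[FV11]{FV11}
A.~Farina and E.~Valdinoci, \emph{1D symmetry for solutions of semilinear and
quasilinear elliptic equations}, Trans. Amer. Math. Soc. \textbf{363} (2011),
579--609.

\bibitem[FV14]{FV14}
A.~Farina and E.~Valdinoci, \emph{1D symmetry for semilinear PDEs from the
limit interface of the solution}, arXiv:1410.3206.

\bibitem[GG98]{GG}
N.~Ghoussoub and C.~Gui, \emph{On a conjecture of De Giorgi and some related
problems}, Math. Ann. \textbf{311} (1998), 481--491.

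\bibitem[GT01]{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations
of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem[HT00]{HT}
J.~E. Hutchinson and Y.~Tonegawa, \emph{Convergence of phase interfaces in the
van der Waals-Cahn-Hilliard theory}, Calc. Var. Partial Differential Equations
\textbf{10} (2000), 49--84.

\bibitem[Lee26]{Lee}
S.~Lee, \emph{A half-space theorem for the Allen--Cahn equation in all
dimensions}, arXiv:2610.15014.

\bibitem[LLW+26a]{LLWa}
Y.~Liu, T.~Luo, K.~Wang, J.~Wei, Y.~Wei, and K.~Wu, \emph{Stable De Giorgi
conjecture of the Allen--Cahn equation in $\R^3$}, arXiv:2609.21680.

\bibitem[LLW+26b]{LLWb}
Y.~Liu, T.~Luo, K.~Wang, J.~Wei, Y.~Wei, and K.~Wu, \emph{Sheeting property and
rigidity for stable solutions to the Allen--Cahn equation}, arXiv:2610.08499.

\bibitem[Mod85]{Mod85}
L.~Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson
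equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.

\bibitem[Mod87]{Mod87}
L.~Modica, \emph{The gradient theory of phase transitions and the minimal
interface criterion}, Arch. Rational Mech. Anal. \textbf{98} (1987), 123--142.

\bibitem[Mod89]{Mod89}
L.~Modica, \emph{Monotonicity of the energy for entire solutions of semilinear
elliptic equations}, Partial differential equations and the calculus of
variations, Vol.~II, Birkh\"auser, Boston, 1989, pp.~843--850.

\bibitem[Ope26]{Ope}
OpenAI, \emph{A positive resolution of De Giorgi's conjecture in dimension
eight}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Sav09]{Sav09}
O.~Savin, \emph{Regularity of flat level sets in phase transitions}, Ann. of
Math. (2) \textbf{169} (2009), 41--78.

\bibitem[Sav16]{Sav17}
O.~Savin, \emph{Some remarks on the classification of global solutions with
asymptotically flat level sets}, arXiv:1610.03448.

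\bibitem[Sim68]{Sim}
J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2)
\textbf{88} (1968), 62--105.

\bibitem[SZ98]{SZ}
P.~Sternberg and K.~Zumbrun, \emph{Connectivity of phase boundaries in strictly
convex domains}, Arch. Rational Mech. Anal. \textbf{141} (1998), 375--400.

\bibitem[Tru72]{Tru}
N.~S. Trudinger, \emph{A new proof of the interior gradient bound for the
minimal surface equation in $n$ dimensions}, Proc. Nat. Acad. Sci. U.S.A.
\textbf{69} (1972), 821--823.

\bibitem[Wan17]{Wan}
K.~Wang, \emph{A new proof of Savin's theorem on Allen--Cahn equations}, J.
Eur. Math. Soc. \textbf{19} (2017), 2997--3051.

\end{thebibliography}

\end{document}
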